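\documentclass[prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\bb}{\bm{\beta}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bR}{\mathbb{R}}

\begin{document}

\title{Boosted Kerr black holes and their maximal foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A horizon-penetrating stationary maximal foliation is constructed for a Kerr black hole of any
subextremal spin, moving with any velocity below that of light in any direction. The foliation is
uniquely determined by the mass, the spin and the velocity, and every foliation of this type with
bounded lapse belongs to the family. The velocity is a geometric invariant, and when it is not
parallel to a nonzero spin only one continuous symmetry survives. Each leaf is a complete vacuum
initial data set with the energy and momentum of the moving hole. Inside the event horizon the
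leaves accumulate on a maximal cylinder whose position and surface gravity do not depend on the
velocity. The foliations are also exact moving and rotating black holes of minimal Ho\v{r}ava
gravity, with this cylinder as universal horizon. Their unit normal is continuously differentiable
up to the cylinder. For a nonrotating hole it is exactly of class $C^{1,\sqrt2-1}$ there, at every
nonzero velocity.
\end{abstract}

\maketitle

\section{Introduction}

The remnant of a black hole merger is expected to be a Kerr black hole \cite{kerr}. In general it
recoils, in a direction different from that of its spin. Soares \cite{soares} proposed to describe
it by a metric with five parameters (mass, rotation and three boost parameters) and a single Killing
vector, and argued that this is the most general configuration of such a remnant. Gallo and M\"adler
\cite{gallo} pointed out that this metric is the Kerr metric with relabeled angles, and that the
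relabeling is only part of an asymptotic Lorentz transformation. A velocity is a property of the
metric together with a frame. Boosted Kerr-Schild coordinates \cite{huq,madler} provide a correct
frame at infinity, but their slices continue inward to the singular region. To recover the picture
proposed in \cite{soares} one needs a frame that is defined geometrically through the horizon,
together with a uniqueness theorem.

In Minkowski space the inertial frames are the foliations by complete maximal hypersurfaces
\cite{chengyau}. For a Schwarzschild black hole at rest their analog is the maximal trumpet
foliation, which crosses the future horizon and accumulates on $r=3m/2$ \cite{estabrook,hannam}.
Less is known with spin or boost. The explicit Kerr trumpets of Dennison, Baumgarte and Montero
\cite{dennison} are neither maximal nor boosted. The boosted Schwarzschild trumpets of Slinker, Evans
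and Hannam \cite{slinker} only approximate their (1+log) slicing condition. General existence
theorems treat strictly stationary spacetimes \cite{bcm}, or slices that are asymptotically
orthogonal to the Killing field \cite{cw}. The closest existence theorem is the recent one of Cogo
\cite{cogo}, who constructed boosted maximal hypersurfaces in Schwarzschild spacetime. These pass
through the bifurcation sphere, where the Killing field vanishes, so their translates do not form a
foliation there.

The same problem arises in Ho\v{r}ava gravity, where the foliation is a physical field and the
surface on which it accumulates is the universal horizon \cite{blas,bjs}. Ramos and Barausse
\cite{ramos} and Kovachik and Sibiryakov \cite{kovachik} obtained moving black holes without spin and
to first order in the velocity. Franzin, Liberati and Mazza \cite{franzin} found a divergence-free
unit timelike field on Kerr, but it has twist and defines no foliation. De Felice \cite{defelice}
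constructed horizon-penetrating rotating foliations of nonzero constant mean curvature, leaving
their interior endpoint undetermined.

In this paper we prove existence and uniqueness of the maximal trumpet foliation for all
subextremal spins, all subluminal velocities and all angles between them. No small parameter is
used. We also show that there are no other trumpets with bounded lapse, and we determine the
structure of the foliation at the universal horizon. The analytic input is Bartnik's theory of
maximal hypersurfaces \cite{bartnik}. The main additional step is a pair of global barriers that join
slices adapted to the rotating hole to slices adapted to the moving frame.

We set $G=c=1$ and use the signature $(-+++)$.

\section{Derivation of the solutions}

\subsection{Setting and statement}

Let $|a|<m$, $\Delta=r^2-2mr+a^2=(r-r_+)(r-r_-)$ and $\rho^2=r^2+a^2\cos^2\theta$. In ingoing
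coordinates the Kerr metric on $\cM=\bR\times X$, with $X=(r_-,\infty)\times S^2$, is given by
\begin{equation}
\rho^2g^{-1}=\Delta\,\partial_r^2+2\,\partial_r\big[(r^2+a^2)\partial_v+a\,\partial_\varphi\big]
+\partial_\theta^2+\Big(a\sin\theta\,\partial_v+\frac{\partial_\varphi}{\sin\theta}\Big)^2 ,
\label{metric}
\end{equation}
with $\sqrt{-g}=\rho^2\sin\theta$. This region is globally hyperbolic, $T=\partial_v$ is the
stationary Killing field, and $-\partial_r$ is future null. For $r<r_+$, $-r$ is a time function,
meaning that its gradient is timelike and it increases to the future. The Boyer-Lindquist coordinates
are $t=v-r_*$ and $\phi$, where $dr_*=(r^2+a^2)dr/\Delta$ and $d\phi=d\varphi-a\,dr/\Delta$. With
$x=(r-m)(\sin\theta\cos\phi,\sin\theta\sin\phi,\cos\theta)$,
\begin{equation}
g=-(1-2U)\,dt^2+(1+2U)\,dx^2+O(|x|^{-2}),\qquad U=m/|x| ,
\label{far}
\end{equation}
and each derivative of the error gains a power of $|x|^{-1}$.

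For a spacelike hypersurface with future unit normal $n$ we write $K$ for the second fundamental
form, $H=\nabla_\mu n^\mu$ for its trace, $D$ for the induced connection, and $N=-g(T,n)$ for the
lapse. The hypersurface is maximal if $H=0$.

A \emph{trumpet} is a maximal graph $\Sigma=\{v=f\}$ with the following properties. The smooth
function $f$ is defined on an open set $\Omega\subset X$ that contains $\{r\ge r_+\}$ and has
$\inf_\Omega r>r_-$; the function $\tau=v-f$ is a time function on $\bR\times\Omega$; and
$f\to-\infty$ at $\partial\Omega$. The level sets of $\tau$ are the translates of $\Sigma$ along $T$.
They form a stationary maximal foliation with $N>0$. Nothing is assumed at spatial infinity. In the
exterior we write the graph as $t=u(x)$, with $u=f-r_*$.

For $\bb\in\bR^3$ with $\beta=|\bb|<1$ let $\gamma=(1-\beta^2)^{-1/2}$. Let $z$ be the component of
$x$ along $\bb$ and $b$ the distance from the line spanned by $\bb$. We define
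\begin{equation}
u_0=\bb\cdot x+\chi,\qquad
\chi=\frac{m(1+\beta^2)}{\beta}\Big[\operatorname{arsinh}\frac zb-\operatorname{arsinh}\frac z{\gamma b}\Big],
\label{u0}
\end{equation}
with $\chi=0$ if $\beta=0$. The function $\chi$ is odd and homogeneous of degree zero. It is smooth
for $x\ne0$, since the bracket equals $\log[(|x|+z)/(\sqrt{|x|^2-\beta^2z^2}+z/\gamma)]$ away from
the negative $z$ axis.

\medskip
\noindent\textbf{Theorem.} \emph{Let $|a|<m$.}

(i) \emph{For every $\bb$ with $\beta<1$ there is a trumpet with $u=\bb\cdot x+o(|x|)$, unique up to
adding a constant to $f$. It satisfies $u=u_0+{\rm const}+O(|x|^{-\sigma})$ for every $\sigma<1$, and
$0<N<\gamma=\sup N$. Its ADM four-momentum is $\gamma m(1,-\bb)$.}

(ii) \emph{Every trumpet with bounded lapse is one of these.}

(iii) \emph{All trumpets have the same domain $\Omega=\{r>R(\theta)\}$, where
$m<R\le r_0=(3m+\sqrt{9m^2-8a^2})/4$. The cylinder $\cU=\{r=R(\theta)\}$ is spacelike and maximal.
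There are $\kappa,\epsilon>0$, depending only on $m$ and $a$, such that
$N=\kappa d\,[1+O(d^\epsilon)]$, where $d$ is the proper time to $\cU$. The normal $n$ of the
foliation is $C^{1,\epsilon}$ up to $\cU$, and $n$ and $\nabla n$ on $\cU$ are the same for all
trumpets.}

(iv) \emph{If $a=0$ and $\beta\neq0$, then $n$ is $C^{1,\sqrt2-1}$ up to $\cU$ and lies in no better
H\"older class.}
\medskip

The hole thus moves with velocity $-\bb$ relative to the foliation. Existence is proved in this
section, the rest of (i)--(iii) in Sec.~III, and (iv) in Sec.~IV.

\subsection{Tools}

We use three results of Bartnik \cite[Secs.~3 and 4]{bartnik}.

(B1) \emph{Gradient estimate.} Let $\Sigma$ be maximal, and let $\vartheta$ be a time function such
that $\Sigma\cap\{\vartheta\ge0\}$ is compact and misses $\partial\Sigma$. On
$\{\vartheta\ge\delta\}$ the hyperbolic angle between $n$ and a reference timelike field is bounded
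in terms of $\delta>0$ and of local bounds on the metric, $\vartheta$ and the reference field.

(B2) \emph{Compactness.} Let a sequence of acausal maximal hypersurfaces have an accumulation point,
and let their boundaries, if any, leave every compact set. Then a subsequence converges locally to a
closed achronal Lipschitz hypersurface without edge. The limit is smooth, spacelike and maximal, and
the convergence is smooth, except on a union of inextendible null geodesics contained in the limit.

(B3) \emph{Dirichlet problem.} In a globally hyperbolic spacetime let $S$ be a spacelike hypersurface
with compact acausal closure and precompact domain of dependence. Then that domain contains a smooth
acausal maximal hypersurface with the same boundary, homotopic to $S$ along timelike curves.

We also use the strong maximum principle \cite{gt}. If a spacelike hypersurface touches another from
the past, its mean curvature at that point is not larger, and if both are maximal they coincide near
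the point. Since the spacetime is vacuum and $T$ is Killing, the lapse of a maximal hypersurface
obeys
\begin{equation}
JN=0,\qquad J=D^2-|K|^2 .
\label{jacobi}
\end{equation}
Here $J$ is the linearization of $H$ under a future normal displacement.

\subsection{The far region}

Let $H[u]$ be the mean curvature of $t=u(x)$ and $H_0[u]$ its flat value. Suppose that
$|\nabla u|\le1-\delta$ and $\nabla^2u=O(|x|^{-1})$. Equation (\ref{far}) gives
\begin{equation}
\sqrt{-g}\,H[u]=\partial_i\frac{(1-U)\,\partial_iu}{\sqrt{1-(1-4U)|\nabla u|^2}}+O(|x|^{-3}).
\label{Hfar}
\end{equation}
For $u=\bb\cdot x+\chi$ the right side is
$\gamma[\cL\chi-\gamma^2(1+\beta^2)\,\bb\cdot\nabla U]+O(|x|^{-3})$, where
$\cL=\nabla_\perp^2+\gamma^2\partial_z^2$. Off the axis, $\operatorname{arsinh}(z/b)$ is harmonic with
$z$ derivative $1/|x|$. Therefore
$\cL\operatorname{arsinh}(z/b)=\gamma^2\beta^2\partial_z|x|^{-1}$ and
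$\cL\operatorname{arsinh}(z/\gamma b)=0$. The choice (\ref{u0}) thus gives $H[u_0]=O(|x|^{-3})$.

In general $H[u]=\mathsf a^{ij}(x,\nabla u)\partial_i\partial_ju+\mathsf b(x,\nabla u)$. The
coefficient $\mathsf a^{ij}$ differs from its flat value by $O(|x|^{-1})$ and
$\mathsf b=O(|x|^{-2})$, also after differentiation in the gradient variable. Let $\xi$ satisfy
$|\bb+\nabla\xi|\le1-\delta$ and $|\nabla\xi|+|x||\nabla^2\xi|\le e(x)$, with $e$ bounded. Then the
$s$ derivative of $H[u_0+s\xi]-H_0[\bb\cdot x+s\xi]$ is $O(|x|^{-2}e)$ for $0\le s\le1$, and hence
\begin{equation}
H[u_0+\xi]=H_0[\bb\cdot x+\xi]+O\big(|x|^{-3}+|x|^{-2}e\big).
\label{pert}
\end{equation}

\subsection{Barriers}

For the cylinders $r={\rm const}<r_+$, Eq.~(\ref{metric}) gives
\begin{equation}
H=-\rho^{-2}\partial_r\big(\rho\sqrt{-\Delta}\big),\qquad
\partial_r(-\rho^2\Delta)=-2r\Delta-2(r-m)\rho^2 .
\label{cyl}
\end{equation}
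The last expression is positive for $r\le m$, and it is at most $-2r(2r^2-3mr+a^2)$ for $r>m$. So the
cylinders have $H<0$ for $r\le m$ and $H>0$ for $r_0<r<r_+$.

A radial graph $v=h(r)$ is spacelike when $W^2>0$, and has
\begin{equation}
H=-\rho^{-2}\partial_r\frac{\rho P}{W},\qquad P=r^2+a^2-\Delta h',\qquad
W^2=h'\big[2(r^2+a^2)-\Delta h'\big]-a^2\sin^2\theta .
\label{radial}
\end{equation}
We need three such graphs.

(a) For $h=r_*$ on $r>r_+$ we have $P=0$, so $H=0$. This function tends to $-\infty$ at $r_+$.

(b) For $h=r$ we have $P=2mr$ and $W^2=\rho^2+2mr$. Then
$(\rho P/W)^2=4m^2/[r^{-2}+2m/(r\rho^2)]$ increases with $r$, so $H<0$ on all of $X$.

(c) Let $s=r-r_++\delta\in(0,2\delta]$, and define $h_\delta$ by
$h_\delta'=2(r^2+a^2)/[s(r-r_-)]$. Then $h_\delta\to-\infty$ as $s\to0$, and
\begin{equation}
\frac{\rho P}{W}=\frac{2\delta-s}{2\sqrt\delta}\,G,\qquad
G=\rho\Big[\frac1{r-r_-}-\frac{a^2s^2\sin^2\theta}{4\delta(r^2+a^2)^2}\Big]^{-1/2}.
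\end{equation}
For small $\delta$ the graph is spacelike, $G$ has a positive lower bound and $\partial_rG$ is
bounded, uniformly in $\delta$. Thus $\partial_r[(2\delta-s)G]=-G+O(\delta)<0$, and $H>0$. We fix such
a $\delta<r_+-m$.

These graphs carry no boost. To introduce it, we work first in Minkowski space, in the Lorentz frame
$(t',x')$ in which $t=\bb\cdot x$ is the plane $t'=0$. Consider the graph $t'=p(s)$, $s=|x'|$, with
$p(0)=1$ and $p'/\sqrt{1-p'^2}=q(s)$. Its mean curvature is $s^{-2}(s^2q)'$. We choose $q$ smooth,
with
\begin{equation}
q=s\ \ \text{for } s\le\gamma+1,\qquad (s^2q)'>0\ \ \text{for } s>0,\qquad
q=Cs^{-3/2}\ \ \text{for large } s .
\end{equation}
The graph is uniformly spacelike and coincides with the unit hyperboloid for $s\le\gamma+1$. That
piece contains the point $(t,x)=(1,0)$, which has $s=\gamma\beta$. In the original frame the graph is
therefore $t=\Phi(x)$, with $\sup|\nabla\Phi|<1$ and
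\begin{equation}
\Phi=\sqrt{1+|x|^2}\ \ \text{for }|x|\le3\eta,\qquad
\Phi=\bb\cdot x+{\rm const}+O(|x|^{-1/2}),\qquad H_0[\Phi]\ge c\,(1+|x|)^{-5/2},
\end{equation}
for some $\eta,c>0$. The expansion may be differentiated. So $\Phi$ is boosted at infinity, but has a
strict minimum at the position of the hole.

We now enlarge this surface by a factor $L$ and set, for $|x|\ge\eta L$,
\begin{equation}
u_\pm=\chi\mp L\Big[\Phi(\mp x/L)-\sqrt{1+4\eta^2}\Big].
\end{equation}
Equation (\ref{pert}) applies to $\xi=u_\pm-u_0$ with $e=C(L/|x|)^{3/2}$. The flat term has sign
$\mp$ and modulus at least $c'|x|^{-1}(L/|x|)^{3/2}$, so it dominates the error when $L$ is large.
Hence $H[u_-]>0>H[u_+]$.

On $|x|=\eta L$ we have $\pm u_\pm\ge c''L$, and on $|x|=3\eta L$ we have $\pm u_\pm\le-c''L$. In
between, $r-r_*=O(\log L)$. For a fixed large $L$ the following functions are therefore continuous:
\begin{equation}
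\underline f=\begin{cases}r_*\\ \max(r_*,\,r_*+u_-)\\ r_*+u_-\end{cases}\qquad
\overline f=\begin{cases}r&|x|\le\eta L,\\ \min(r,\,r_*+u_+)&\eta L\le|x|\le3\eta L,\\
r_*+u_+&|x|\ge3\eta L.\end{cases}
\end{equation}
Here $\underline f$ is defined for $r>r_+$ and $\overline f$ on $X$. Both differ from $r_*+u_0$ by a
bounded amount at infinity. If $v=f$ is maximal, then $f-\overline f$ has no interior local maximum.
Likewise $f-\underline f$ has an interior local minimum only where $\underline f=r_*$ nearby, and it
is then locally constant.

\subsection{The Dirichlet problem and its limit}

Choose $F$ on $X$ such that $v-F$ is a time function, $F=r$ for $r\le r_+$, and $F=r_*+u_0$ far away.
It suffices to interpolate between $r$ and $r_*+u_0$ at large radius, with a cutoff whose gradient is
at most $(1-\beta)/(2|x|)$. Let $\zeta(r)$ be nonincreasing, equal to $1$ for $r\le m$ and to $0$ for
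$r\ge r_0$, and put $F_k=F-k\zeta$. Since $-r$ is a time function where $\zeta'\neq0$, $v-F_k$ is also
a time function. So for large $k$ the graph $S_k$ of $F_k$ over $X_k=\{m<r<k\}$ has compact acausal
closure.

Its domain of dependence is precompact. Indeed, $v$ is constant along the ingoing principal null
rays, so $v$ is bounded on that domain. The outgoing principal null field
\begin{equation}
\ell=\partial_v+\frac{\Delta}{2(r^2+a^2)}\,\partial_r+\frac a{r^2+a^2}\,\partial_\varphi
\end{equation}
is complete on $\cM$ if $a\ne0$. Each point of the domain is then reached from $\overline{S_k}$ by
the flow of $\ell$ in a bounded time. If $a=0$, we first alter $\Delta$ on $r<m/2$ so that
$-r^2\Delta$ keeps a positive derivative and equals $r^5/m$ near $r=0$. This makes $\ell$ complete,
and preserves global hyperbolicity and the sign of $H$ in (\ref{cyl}). The altered region will not
be entered.

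Let $\Sigma_k$ be the maximal hypersurface given by (B3). It lies in $r>m$: at an interior minimum of
$r$ with $r\le m$ it would touch a cylinder with $H<0$ from the past. It lies in $r<k$, because its
closure is achronal and each orbit of $T$ in $r=k$ is timelike and contains a boundary point.

We claim that $\Sigma_k$ is a graph. Let $s_*$ be the largest $s$ for which $\overline{\Sigma_k}$
meets its translate by $s$ along $T$, and suppose that $s_*>0$. The common points are interior,
because each orbit over $\partial X_k$ carries just one point of $\overline{\Sigma_k}$. Near a common
point the two hypersurfaces cannot cross, since a crossing would persist for slightly larger $s$. By
the maximum principle they coincide locally, and by connectedness they coincide globally. This is
impossible for a bounded set, so $s_*=0$.

The projection $\Sigma_k\to X_k$ is thus injective and proper, and by invariance of domain it is a
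homeomorphism. Its Jacobian, a nonvanishing multiple of $N$, cannot change sign. Since $N>0$ near
$r=k$, Eq.~(\ref{jacobi}) gives $N>0$ everywhere. Hence $\Sigma_k=\{v=f_k\}$ with $f_k$ smooth in
$X_k$.

On $r=k$ we have $f_k=r_*+u_0$, and on $r=m$ we have $f_k=m-k\le\overline f$. The barriers give
\begin{equation}
f_k\le\overline f+C\ \ (r\ge m),\qquad f_k\ge\underline f-C\ \ (r>r_+),\qquad
f_k\ge h_\delta-C\ \ (r_+-\delta<r\le r_++\delta),
\label{height}
\end{equation}
with $C$ independent of $k$. The third bound uses the second at $r=r_++\delta$. It prevents the
slices from sliding down the event horizon.

The boundaries of $\Sigma_k$ leave every compact set, so (B2) yields a limit
$\Sigma\subset\{r\ge m\}$ obeying (\ref{height}). Suppose that $\Sigma$ contains an inextendible null
geodesic, and follow it to the future. It cannot enter $r<r_+$, for it would then reach $r<m$. By
(\ref{height}) the sets $\Sigma\cap\{r_+\le r\le{\rm const}\}$ are compact, so strong causality forces
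$r\to\infty$. A causal curve that escapes to infinity has $t\ge(1-o(1))|x|$, whereas
$t\le\beta|x|+C$ on $\Sigma$. This is a contradiction. Therefore $\Sigma$ is smooth, spacelike and
maximal, and the convergence is smooth.

On $\Sigma$ we have $N\ge0$. By (\ref{jacobi}), a zero of $N$ would make a whole component invariant
under $T$, contrary to the upper bound in (\ref{height}). So $\Sigma$ is transverse to $T$. It meets
each orbit at most once, since two transverse intersections would persist for $\Sigma_k$. It is thus a
graph $v=f$ over an open set $\Omega$ with $\{r\ge r_+\}\subset\Omega\subset\{r\ge m\}$. Since
$\Sigma$ is closed and $f$ is locally bounded above, $f\to-\infty$ at $\partial\Omega$. We have
obtained a trumpet with $u=\bb\cdot x+O(1)$.

\section{Properties of the solution: the universal horizon and uniqueness}

In this section $\Sigma$ is an arbitrary trumpet.

\subsection{The limit cylinder}

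Set $\tau=+\infty$ outside $\bR\times\Omega$. Then $\tau:\cM\to(-\infty,\infty]$ is continuous. Along a
future causal curve it increases strictly while finite, so it cannot return from $+\infty$. Hence the
leaves $\{\tau=s\}$ are acausal and $\bR\times\Omega$ is a past set.

As $s\to\infty$ the leaves converge to $\cU=\bR\times\partial\Omega$. This set lies in a slab
$r_-<r_1\le r\le r_2<r_+$, which contains no inextendible causal curve. By (B2), $\cU$ is smooth,
spacelike and maximal, and the convergence is smooth. Each ingoing principal ray crosses $\cU$ once,
so $\cU$ is a graph $r=R$ over $S^2$ and $\Omega=\{r>R\}$. Comparison with (\ref{cyl}) at the extrema
of $R$ gives $m<R\le r_0$.

The tensor $K$ does not vanish identically on $\cU$. At a critical point of $R$ the normal is
parallel to $\nabla r$, and $K(T,T)=\frac12n\big(g(T,T)\big)$ is a nonzero multiple of
$\partial_r(r/\rho^2)=(a^2\cos^2\theta-r^2)/\rho^4$. This is nonzero because $r>m>|a|$.

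Uniqueness of $\cU$ now follows by the argument of Brill and Flaherty \cite{brill} (see also
\cite{gerhardt}). Identify $t$ with $t+1$ in the region $r<r_+$, so that $\cU$ becomes a compact Cauchy
surface. The first eigenvalue of $-J$ is positive. A small future displacement along the first
eigenfunction therefore gives a surface $\cU_1$ with $H<0$. Suppose that another $T$-invariant maximal
cylinder $\cU'$ had a point in the future of $\cU$. It would also have one in the future of $\cU_1$.
Along a longest timelike geodesic from $\cU_1$ to $\cU'$, the second variation of length and
${\rm Ric}=0$ give $H(\cU')\le H(\cU_1)<0$ at the endpoints, a contradiction. Exchanging the two
cylinders shows that $\cU'=\cU$. In particular $R=R(\theta)$ depends only on $m$ and $a$. This
cylinder is the ``final slice'' considered in studies of the interior volume \cite{couch}.

\subsection{The approach to the cylinder}

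Let $d$ be the proper time measured to the past from $\cU$. We use Gaussian coordinates
$(d,t,\theta,\phi)$, the last three being the Boyer-Lindquist coordinates of the foot point. By the
smooth convergence of the leaves, the inner end of $\Sigma$ is a graph $d=w>0$ over $t\le t_0$, and $w$
tends to zero with all derivatives as $t\to-\infty$.

The metric of $\cU$ depends only on $\theta$ and has no $d\theta\,dt$ or $d\theta\,d\phi$ terms. Hence
$D^2t=0$, $Dt\cdot D\theta=0$, and $|Dt|^2=g^{tt}$ is positive. Define
\begin{equation}
\kappa^2=\min_\psi\frac{\int\big(|D\psi|^2+|K|^2\psi^2\big)}{\int|Dt|^2\psi^2}\;>0 ,
\label{kappa}
\end{equation}
with integrals over the compact quotient of $\cU$. The minimizer $\psi$ is positive and unique up to
scale, so it depends only on $\theta$. The functions $\Psi_\mu=e^{\mu t}\psi$ then satisfy
\begin{equation}
J\Psi_\mu=(\mu^2-\kappa^2)\,|Dt|^2\,\Psi_\mu .
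\label{Psi}
\end{equation}

Since $\cU$ is maximal, $w$ solves a linear equation $\tilde Jw=0$, where the coefficients of
$\tilde J-J$ are of the order of $w$ and its first two derivatives. The same holds for the difference
of two ends. For $t_0$ sufficiently negative, $\tilde J\Psi_0<0$. So $\tilde J$ obeys the maximum
principle on $t\le t_0$, for functions that tend to zero as $t\to-\infty$.

Comparison with $\Psi_{\kappa/2}$ and interior estimates give $w=O(e^{\kappa t/2})$ with all
derivatives. By (\ref{Psi}), $\Psi_\kappa+\Psi_{5\kappa/4}$ is then a subsolution and
$\Psi_\kappa-\Psi_{5\kappa/4}$ a supersolution of $\tilde J$, after decreasing $t_0$. Consequently
\begin{equation}
C^{-1}\Psi_\kappa\le y\le C\Psi_\kappa
\label{twosided}
\end{equation}
whenever $y=w$, or $y$ is a positive difference of two ends.

It follows that $Jw=O(e^{2\kappa t})$. The operator $J$ is elliptic and translation invariant on a
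cylinder, so the standard expansion \cite{an,lm} applies. It writes $w$ as a finite sum of solutions
$e^{\mu t}Q$ of $J(\cdot)=0$, with ${\rm Re}\,\mu=\kappa$ and $Q$ polynomial in $t$, plus a remainder
$O(e^{(1+\epsilon)\kappa t})$. Here $0<\epsilon<1$ depends only on $J$. The bound (\ref{twosided})
excludes positive powers of $t$. The real and imaginary parts of $e^{\mu t}Q/\Psi_\kappa$ are then
periodic in $t$ and solve $D\cdot(\Psi_\kappa^2D\,\cdot\,)=0$. They are constant by the maximum
principle. Thus, with all derivatives,
\begin{equation}
w=c\,\Psi_\kappa\big[1+O(e^{\epsilon\kappa t})\big],\qquad c>0 .
\label{end}
\end{equation}

The other leaves are translates of this one. Eliminating $t$ in favor of $d$, we find throughout the
foliation near $\cU$
\begin{equation}
e^{-\kappa\tau}=\frac{d}{c\,\Psi_\kappa}\big[1+O(d^\epsilon)\big],\qquad
Dw=d\,\big[D\log\Psi_\kappa+O(d^\epsilon)\big].
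\label{khronon}
\end{equation}
The errors keep their order under $d\,\partial_d$ and tangential derivatives. The normal $n$ is a smooth
function of the point and of $Dw$. It is therefore $C^{1,\epsilon}$ up to $\cU$, and $n$ and
$\nabla n$ on $\cU$ depend only on $\Psi_\kappa$. Also
$N=\partial_tw\,[1+O(d^2)]=\kappa d\,[1+O(d^\epsilon)]$. This proves (iii).

By (\ref{khronon}), the relabeled time $-e^{-\kappa\tau}$ extends to $\cU$ with a timelike gradient, and
$\cU$ is a leaf on which $g(T,n)=0$. This is the defining property of a universal horizon. The
acceleration of $n$ obeys $g(T,\nabla_nn)=\kappa$ on $\cU$, so the surface gravity is $\kappa/2$ in
the usual normalization. Its constancy agrees with the general zeroth law of \cite{bcs}.
Equation (\ref{kappa}) shows in addition that it does not depend on the velocity.

\subsection{Spatial infinity}

At large $|x|$ we have $N^{-2}=1-|\nabla u|^2+O(|x|^{-1})$. So $N$ is bounded exactly when
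$|\nabla u|\le1-\delta$ near infinity for some $\delta>0$.

This condition holds if $u=\bb\cdot x+o(|x|)$ with $\beta<1$. To see it, rescale $(t,x)$ by a factor
tending to zero. On $1/2\le|x|\le2$ the metrics converge smoothly to the flat one, and the graphs
converge uniformly to the spacelike plane $t=\bb\cdot x$. Take a point of the plane with $|x|=1$ and an
event slightly in its past. Let $\vartheta$ be the flat proper time from that event, minus half its
value at the point. Then (B1) gives the bound, uniformly in the scale.

Now assume only that $N$ is bounded. We follow the usual linear approach to exterior problems (for
maximal graphs in flat space see \cite{hong}). The equation has the variational form
$\partial_iA^i(x,\nabla u)=0$. It is uniformly elliptic near infinity, and interior estimates \cite{gt}
give $\nabla^ju=O(|x|^{1-j})$ for $j\ge1$. Each component $p$ of $\nabla u$ is therefore a bounded
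solution of
\begin{equation}
\partial_i\big(A^{ij}\partial_jp\big)=O(|x|^{-3}),\qquad A^{ij}=\partial A^i/\partial(\partial_ju).
\label{slope}
\end{equation}
We cut $p$ off on a compact set and extend $A^{ij}$ to $\bR^3$. The Green function is bounded by
$C|x-x'|^{-1}$ \cite{lsw}, so there is a particular solution of order $|x|^{-1}\log|x|$. The remainder
is a bounded entire solution of the homogeneous equation, and is constant by the Harnack inequality.
Hence $\nabla u=\bb+O(|x|^{-\sigma})$ for some $\bb$ with $\beta<1$ and for all $\sigma<1$. Together
with the uniqueness proved below, this gives (ii).

Interior estimates for (\ref{slope}) show that $\xi=u-u_0$ satisfies the hypothesis of (\ref{pert})
with $e=C|x|^{-\sigma}$. Since $H_0[\bb\cdot x+\xi]=\gamma\cL\xi+O(e^2/|x|)$, we get
$\cL\xi=O(|x|^{-1-2\sigma})$. For $1/2<\sigma<1$ the Newtonian potential of $\cL$ gives a particular
solution of order $|x|^{1-2\sigma}$. An exterior solution of $\cL(\cdot)=0$ with gradient tending to
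zero is ${\rm const}+O(|x|^{-1})$. Letting $\sigma$ approach $1$ and renaming it, we obtain
\begin{equation}
u=u_0+{\rm const}+O(|x|^{-\sigma})\qquad\text{for every }\sigma<1,
\label{infinity}
\end{equation}
with the corresponding bounds on derivatives.

Thus $N\to\gamma$ at infinity, while $N\to0$ at the inner end. Equation (\ref{jacobi}) gives
$0<N<\gamma$. The coordinates $(\tau+\bb\cdot x,\,x)$ differ from $(t,x)$ by a shift with gradient
$O(|x|^{-1})$, so they are asymptotically Minkowskian of order one. A Lorentz transformation with
velocity $\bb$ turns the leaves into surfaces of constant time. The ADM four-momentum is invariant
under such shifts and is Lorentz covariant \cite{chrusciel}, so it equals $\gamma m(1,-\bb)$.

\subsection{Uniqueness}

Let $f_1,f_2$ be trumpets with the same $\bb$, and let $c_1,c_2$ be their constants in (\ref{end}).
They have the same domain. The difference $f_2-f_1$ has a limit at infinity by (\ref{infinity}). It
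tends to $\kappa^{-1}\log(c_1/c_2)$ at $\partial\Omega$ by (\ref{khronon}).

Suppose that it is not constant. After exchanging the trumpets if necessary and adding a constant,
we may assume that its infimum is zero and its limit at infinity is positive. The maximum principle
gives $f_2>f_1$ on $\Omega$. The infimum must then be approached at $\partial\Omega$, so $c_1=c_2$. But
$f_2>f_1$ means that $w_1-w_2>0$, and (\ref{twosided}) then gives $c_1>c_2$. This contradiction
completes the proof of (i) and (ii).

\section{The singularity}

The leaves stay in $r>m$, away from the curvature singularity and the Cauchy horizon. Each has one
asymptotically flat end and one asymptotically cylindrical end, and is therefore complete. The
foliation itself, however, can have a weak singularity at $\cU$. In linear perturbation theory this
nonanalytic behavior was found in \cite{blas,kovachik}. We now show that it occurs at every nonzero
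velocity of a nonrotating hole.

For $a=0$ we have $R=3m/2$. The metric of $\cU$ is $\frac13dt^2+\frac94m^2(d\theta^2+\sin^2\theta\,d\phi^2)$,
and $|K|^2=8/(9m^2)$. Hence
\begin{equation}
J=3\,\partial_t^2+\frac4{9m^2}\big(D^2_{S^2}-2\big),\qquad \kappa=\frac{2\sqrt2}{3\sqrt3\,m},
\end{equation}
and the multipole $l$ decays with exponent $\kappa\sqrt{1+l(l+1)/2}$. Take $\bb\neq0$ along the polar
axis. By uniqueness the trumpet is axisymmetric. Since $Jw=O(e^{2\kappa t})$, the expansion
(\ref{end}) improves to
\begin{equation}
w=c\,e^{\kappa t}+c'e^{\sqrt2\kappa t}\cos\theta+O(e^{\nu\kappa t})\qquad\text{for every }\nu<2 .
\label{dipole}
\end{equation}
The exponent $\sqrt2$ belongs to the linearized problem. The nonlinear question is whether $c'$ can
vanish.

Let $\hat f$ and $\hat w$ be the reflections of $f$ and $w$ in the equatorial plane. In the half
$\cos\theta>0$ of $\Omega$, the difference $f-\hat f$ vanishes on the plane. It tends to zero at
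$\partial\Omega$, because both trumpets have the same $c$. At infinity it equals $2u_0+o(1)$, and
$u_0\ge0$ in this half. The maximum principle gives $f>\hat f$ there. So $y=\hat w-w$ is positive for
$\cos\theta>0$ and vanishes at the equator.

The operator in $\tilde Jy=0$ is the average of the linearizations along the segment from $w$ to
$\hat w$, so it commutes with the reflection. The coefficients of $\tilde J-J$ and their derivatives
are $O(e^{\kappa t})$. Put $Y=e^{\sqrt2\kappa t}(1+e^{\kappa t/2})\cos\theta$. The function
$(\tilde J-J)Y$ is odd under the reflection, so it contains a factor $\cos\theta$, and
\begin{equation}
\tilde JY=\Big[3\kappa^2\big(\sqrt2+\tfrac14\big)+O(e^{\kappa t/2})\Big]
e^{(\sqrt2+1/2)\kappa t}\cos\theta\ \ge0
\end{equation}
for $\cos\theta\ge0$ and $t\le t_0$, with $t_0$ sufficiently negative. By the Hopf lemma, $y$ dominates
a positive multiple of $Y$ at $t=t_0$. By the maximum principle it does so for all $t\le t_0$.
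Comparison with (\ref{dipole}) gives $c'<0$.

By (\ref{dipole}) we may take $\epsilon=\sqrt2-1$ in (\ref{khronon}), so $n$ is $C^{1,\sqrt2-1}$. On the
other hand,
\begin{equation}
g(n,\partial_\theta)=c'\,(d/c)^{\sqrt2}\sin\theta\,[1+o(1)] .
\end{equation}
This excludes every better H\"older class, and in particular $C^2$. Part (iv) is proved.

\section{Discussions and Conclusions}

We have shown that the maximal trumpet foliations of a subextremal Kerr black hole with bounded lapse
are in one-to-one correspondence with the velocities $|\bb|<1$, just as the inertial frames of
Minkowski space are. The four-metric is that of Kerr, and the boost resides in the foliation. It cannot
be removed by a change of coordinates, since $\gamma=\sup N$. For $a\ne0$ the Killing fields of the
metric are spanned by $T$ and $\partial_\varphi$. By uniqueness, $\partial_\varphi$ preserves the
foliation exactly when $\bb$ lies along the spin axis, and otherwise only the multiples of $T$ do. In
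this form the five parameters, the single symmetry and the generality proposed in \cite{soares} all
hold, with the frame fixed at spatial rather than null infinity.

Every leaf is an exact slice of Kerr. It therefore provides maximal trumpet data for a moving and
spinning hole with no spurious radiation. Equations (\ref{end}) and (\ref{infinity}) give the boundary
conditions at its two ends.

The solutions have a second interpretation. In the minimal sector of khronometric gravity, the
low-energy limit of Ho\v{r}ava gravity, the Lagrangian differs from that of Einstein by a multiple of
$(\nabla_\mu n^\mu)^2$. The variation of this term vanishes when $H=0$, as used in
\cite{ramos,franzin}. Each of our foliations thus gives an exact solution, for any value of the
coupling, at all points outside its universal horizon. Among solutions of this form with Kerr metric and
bounded lapse, the velocity is the only additional parameter. The position and surface gravity of the
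universal horizon do not depend on it.

The foliations are obtained as limits and are not given in closed form. We have not treated the
extremal case, trumpets with unbounded lapse, or the optimal H\"older exponent for $a\ne0$. Neither do
we address dynamical stability or the other khronometric couplings. For those questions the present
family supplies a background at finite spin and velocity.

\end{document}
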